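\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Reg}{\mathcal{R}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\nc}{\mathrm{ncRCD}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\fr}{\operatorname{fr}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Sharp stability of Lipschitz volume rigidity]{Sharp stability of Lipschitz volume rigidity\\ for non-collapsed RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

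\begin{abstract}
We prove a sharp quantitative form of Lipschitz-volume rigidity for non-collapsed $\mathrm{RCD}(K,N)$ spaces. If a $1$-Lipschitz map sends boundary to boundary and loses a fraction $\varepsilon$ of the volume, then it changes distances by at most $CD\varepsilon^{1/N}$, where $D$ is the diameter of the domain. The exponent is optimal, no lower volume bound is needed, and for $K\geq0$ one can take $C=100$ in every dimension. This follows from a pointwise inequality that requires neither compactness nor a boundary condition. When no volume is lost, it recovers the interior and global rigidity theorems of Li, Pasqualetto and Qian. We also show that a volume-preserving surjection from a compact space is a gluing along the boundary. Finally, we answer a question of the same authors by removing the porosity assumption from their theorem on rectifiable spaces.
\end{abstract}

\keywords{Lipschitz-volume rigidity; quantitative stability; non-collapsed RCD spaces; lip-to-Lip property.}
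\subjclass[2020]{53C23, 53C24}

\maketitle
\tableofcontents

\section{Introduction}

A $1$-Lipschitz map $f\colon X\to Y$ cannot increase the Hausdorff measure $\H^n$. The Lipschitz-volume rigidity problem is to decide when a map that loses no measure also loses no distance. We measure the loss by the \emph{volume deficit}
\[
\delta(f)\coloneqq\sup\bigl\{\H^n(A)-\H^n(f(A)) : A\subset X\text{ compact}\bigr\}.
\]
If $X$ is compact and has finite measure, then $\delta(f)=\H^n(X)-\H^n(f(X))$. We call $f$ \emph{volume preserving} if $\H^n(f(A))=\H^n(A)$ for all Borel sets $A$. For the spaces considered here, this is equivalent to $\delta(f)=0$, and also to $f_\#\H^n=\H^n|_{f(X)}$; see \cite[Lemma~2.17]{LPQ}.

Under lower curvature bounds, rigidity was proved by N.~Li \cite{Li} for Alexandrov spaces and by Li and Wang \cite{LW} for non-collapsed Ricci limits; see also \cite{BBCG}. Connell et al.\ \cite{CDNPSW} treated non-collapsed RCD spaces without boundary. Z.~Li, Pasqualetto and Qian \cite[Theorem~1.3]{LPQ} recently allowed a boundary. They showed that a volume-preserving $1$-Lipschitz map preserves lengths, is an intrinsic isometry on the interior, and is an isometric bijection exactly when $f(\partial X)\subset\partial Y$. For integral currents and metric manifolds, see \cite{BCS,DNP,Zust,MeN,Marti,MR}.

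Almost rigidity theorems appear in \cite[Corollary~0.1]{LW} and \cite[Theorem~1.5]{LPQ}. They are obtained by compactness, so they give no rate and depend on a lower bound for the volume. Our main result is an inequality between the loss of distance and the loss of volume, with the optimal exponent and with no such dependence.

We begin with a result on rectifiable spaces. For a Lipschitz function $\varphi$, write $\Lip(\varphi)$ for its Lipschitz constant and $\lip(\varphi)(y)=\limsup_{z\to y}|\varphi(z)-\varphi(y)|/d(z,y)$ for its slope, which is zero at isolated points. Following \cite{LPQ}, a metric measure space has the \emph{lip-to-Lip property} if $\Lip(\varphi)=\|\lip(\varphi)\|_{L^\infty}$ for every such $\varphi$. A space is \emph{$n$-rectifiable} if countably many Borel sets, each biLipschitz to a subset of $\R^n$, cover it up to an $\H^n$-null set.

\begin{theorem}[Rigidity for rectifiable spaces]\label{thm:rect}
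Let $X$ and $Y$ be $n$-rectifiable, locally complete, separable metric spaces, on which $\H^n$ is nonzero and finite on bounded sets.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $(Y,d_Y,\H^n)$ has the lip-to-Lip property. Then every open, locally biLipschitz, volume-preserving $1$-Lipschitz map $f\colon X\to Y$ is a local isometry and preserves lengths. If $X$ and $Y$ are complete, then $f$ is an isometric bijection.
\item If the lip-to-Lip property fails, then there is a distance $d'\geq d_Y$ on $Y$ with $d'\neq d_Y$ that is biLipschitz equivalent to $d_Y$ and has the same measure $\H^n$.
\end{enumerate}
\end{theorem}

Part (a) was proved in \cite[Theorem~1.1]{LPQ} under the extra assumption that porous subsets of $Y$ are null, and it was left open there whether this assumption is needed. By (b), the lip-to-Lip property characterizes the complete targets for which the conclusion holds.

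We now come to the main results. Let $N\geq2$ be an integer. An $\nc(K,N)$ space is an $\mathrm{RCD}(K,N)$ space whose reference measure is $\H^N$, with full support. Its boundary is that of De Philippis and Gigli \cite{DPG}. Deficits are taken with $n=N$, and we put
\[
\kappa\coloneqq\sqrt{\max\{-K,0\}/(N-1)}.
\]

\begin{theorem}[Sharp stability]\label{thm:sharp}
Let $X$ and $Y$ be $\nc(K,N)$ spaces, with $X$ compact of diameter $D$. Let $f\colon X\to Y$ be $1$-Lipschitz with $f(\partial X)\subset\partial Y$, and set
\begin{equation}\label{eq:eps}
\varepsilon\coloneqq1-\frac{\H^N(f(X))}{\H^N(X)}.
\end{equation}
Then
\begin{equation}\label{eq:sharp}
0\leq d_X(x,x')-d_Y(f(x),f(x'))\leq100\,e^{2\kappa D}D\,\varepsilon^{1/N}
\qquad\text{for all }x,x'\in X.
\end{equation}
Moreover, $f$ is surjective if $\varepsilon<1/2$.
\end{theorem}

For $K=0$, the bound is optimal up to an absolute factor in every dimension.

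\begin{example}\label{ex:cube}
Let $X=[0,1]^N$ and $Y=\{x\in X:\sum_i x_i\geq t\}$, where $0<t<1$. The nearest-point projection $f\colon X\to Y$ is $1$-Lipschitz and sends $\partial X$ into $\partial Y$. Here $D=\sqrt N$ and $\varepsilon=t^N/N!$. Since $f(0)=(t/N,\dots,t/N)$, the distance from $0$ to $(1,\dots,1)$ decreases by
\[
t/\sqrt N\geq e^{-1}D\,\varepsilon^{1/N}.
\]
The doubles of $X$ and $Y$ are nonnegatively curved Alexandrov spaces, hence $\nc(0,N)$ spaces \cite{Pet}. Doubling $f$ therefore shows that the exponent is also optimal for spaces without boundary. The threshold $1/2$ for surjectivity is sharp too: fold a round sphere onto one of its hemispheres.
\end{example}

Theorem~\ref{thm:sharp} is a special case of the next statement, in which the spaces may be noncompact and the behavior of $f$ on the boundary is arbitrary. We use the convention $d_X(x,\varnothing)=+\infty$.

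\begin{theorem}[Pointwise estimate]\label{thm:point}
Let $Y$ be an $\nc(K,N)$ space, let $X$ be an $\nc(K',N)$ space for some $K'$, and let $f\colon X\to Y$ be $1$-Lipschitz. Choose any set $Z\subset X$ and put
\[
\beta\coloneqq\H^{N-1}\bigl(f(\partial X\setminus Z)\setminus\partial Y\bigr).
\]
Let $x,x'\in X$ and $L\coloneqq d_Y(f(x),f(x'))$. If $r>0$ satisfies
\begin{equation}\label{eq:hyp}
\min\bigl\{\H^N(B_r(x)),\H^N(B_r(x'))\bigr\}
\geq\Bigl(20\cosh\bigl(\kappa(\tfrac L2+r)\bigr)\Bigr)^N\bigl(\delta(f)+r\beta\bigr),
\end{equation}
then
\begin{equation}\label{eq:point}
\min\bigl\{d_X(x,x'),\ d_X(x,Z)+d_X(x',Z)\bigr\}\leq L+5r.
\end{equation}
\end{theorem}

The left side of \eqref{eq:point} is the distance in $X$ with $Z$ collapsed to a point. The choice $Z=\partial X\setminus f^{-1}(\partial Y)$ always gives $\beta=0$. The second entry of the minimum is then necessary, as one sees by gluing the two ends of a flat cylinder. The choice $Z=\varnothing$ instead bounds $d_X(x,x')$ itself, at a cost measured by $\beta$. No constant depends on $K'$.

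\begin{corollary}[The case of zero deficit]\label{cor:zero}
Let $f\colon X\to Y$ be a volume-preserving $1$-Lipschitz map between $\nc(K,N)$ spaces, and let $Z=\partial X\setminus f^{-1}(\partial Y)$. Suppose that $\rho\coloneqq d_X(x,Z)\in(0,+\infty]$. Then $f^{-1}(f(x))=\{x\}$, the map $f$ sends $B_\rho(x)$ onto $B_\rho(f(x))$, and it preserves distances in $B_{\rho/2}(x)$. In particular, $f$ is an isometric bijection if $f(\partial X)\subset\partial Y$.
\end{corollary}

Thus $f$ is an injective, open local isometry on $X\setminus\partial X$. The intrinsic distance of this set is $d_X$ \cite[Lemma~3.10]{LPQ}, so we recover the interior and global assertions of \cite[Theorem~1.3]{LPQ}.

For surjective maps we can also describe what happens along the boundary. Let $d_f$ be the quotient pseudodistance
\[
d_f(x,x')\coloneqq\inf\Bigl\{\sum_{i=1}^k d_X(p_i,q_i): k\geq1,\ p_1=x,\ q_k=x',\ f(q_i)=f(p_{i+1})\text{ for }i<k\Bigr\}.
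\]

\begin{theorem}[Gluing]\label{thm:glue}
Let $f\colon X\to Y$ be a $1$-Lipschitz surjection between compact $\nc(K,N)$ spaces, with no condition on the boundary. With $D=\diam X$ and $\varepsilon$ as in \eqref{eq:eps},
\[
0\leq d_f(x,x')-d_Y(f(x),f(x'))\leq100\,e^{2\kappa D}D\,\varepsilon^{1/N}
\qquad\text{for all }x,x'\in X.
\]
If $\varepsilon=0$, then $Y$ is isometric to the space obtained from $X$ by gluing the fibers of $f$. Only boundary points are glued, and the set of $y\in Y$ with more than two preimages has Hausdorff dimension at most $N-2$.
\end{theorem}

The case $\varepsilon=0$ is the RCD counterpart of the gluing description in \cite{Li}.

Two parts of \cite{LPQ} are not subsumed by these results. We do not reprove length preservation for curves running in the boundary. Also, \cite[Theorem~1.5]{LPQ} allows discontinuous maps with an additive error and compares only total boundary measures. We do not obtain a rate in that generality.

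The proof of Theorem~\ref{thm:point} studies the preimage of a random geodesic from $f(B_r(x))$ to $f(B_r(x'))$. On average, its $\H^1$-measure exceeds the length of the geodesic by at most a multiple of $\delta(f)$. A mod $2$ degree argument shows that the preimage connects the two balls unless it runs into the boundary.

Several ingredients have precedents. Averaging over geodesics goes back to the segment inequality \cite{CC96}. Allen, Perales and Sormani \cite{APS} used families of geodesics to pass from volume to distance for comparable Riemannian metrics on a fixed manifold. Our covering estimate combines the proof of Eilenberg's inequality \cite[2.10.25]{Fed} with the dimension comparison argument of \cite{LW,CDNPSW} and \cite[Lemma~3.7]{LPQ}. Degree theory was applied to Lipschitz-volume rigidity in \cite{BBCG,Marti}, and almost everywhere statements on local degrees, related to Lemma~\ref{lem:good}, appear in \cite{CMMP}.

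Section~\ref{sec:rect} contains the proof of Theorem~\ref{thm:rect}. Section~\ref{sec:rcd}, which is independent of it, contains the proofs of the other results.

\section{Rigidity for rectifiable metric spaces}\label{sec:rect}

\subsection{Self-improvement of the lip-to-Lip property}
In \cite{LPQ}, the porosity assumption serves to identify the slope of a function with the slope of its restriction to a chart. We avoid this step by modifying the function near each chart.

\begin{proposition}\label{prop:self}
Let $(Y,d,\mathfrak m)$ have the lip-to-Lip property, let $\Phi\colon Y\to\R$ be Lipschitz, and let $\lambda>0$. Suppose that the sets $E_1,E_2,\dots$ cover $Y$ up to an $\mathfrak m$-null set and that each $\Phi|_{E_j}$ is $\lambda$-Lipschitz. Then $\Phi$ is $\lambda$-Lipschitz.
\end{proposition}

\begin{proof}
Fix $\tau>0$ and put $\tau_i=2^{-i}\tau$. Starting from $\Phi_0=\Phi$, we construct functions $\Phi_i$ that are $\lambda$-Lipschitz on every $E_j$. Given $\Phi_{i-1}$, let $h_i\colon Y\to\R$ be a $\lambda$-Lipschitz extension of $\Phi_{i-1}|_{E_i}$, and set
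\[
\Phi_i\coloneqq\max\bigl\{\Phi_{i-1}-\tau_i,\ \min\{h_i,\Phi_{i-1}+\tau_i\}\bigr\}.
\]
If $\Phi_{i-1}$ is $\Lambda$-Lipschitz on some set, with $\Lambda\geq\lambda$, then so is $\Phi_i$. Hence the construction can be continued, and every $\Phi_i$ is $\max\{\lambda,\Lip(\Phi)\}$-Lipschitz on $Y$.

The set $U_i=\{|h_i-\Phi_{i-1}|<\tau_i\}$ is open and contains $E_i$, and $\Phi_i=h_i$ on it. Therefore $\Phi_k$ is $\lambda$-Lipschitz on $U_i$ for all $k\geq i$. Since $|\Phi_i-\Phi_{i-1}|\leq\tau_i$, the sequence converges uniformly to a Lipschitz function $\Psi$ with $|\Psi-\Phi|\leq\tau$. We have $\lip(\Psi)\leq\lambda$ on the open set $\bigcup_iU_i$, whose complement is null. By the lip-to-Lip property, $\Psi$ is $\lambda$-Lipschitz. Now let $\tau\to0$.
\end{proof}

\subsection{Volume-preserving maps between rectifiable spaces}

\begin{lemma}\label{lem:pieces}
Let $f$ be as in Theorem~\ref{thm:rect}\textup{(a)}, let $U\subset X$ be an open set on which $f$ is biLipschitz, and let $\lambda>1$. Then $U$ is covered, up to a null set, by countably many sets on each of which $d_X(p,q)\leq\lambda\,d_Y(f(p),f(q))$.
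\end{lemma}

\begin{proof}
It suffices to treat the image of a biLipschitz map $\chi\colon E\to U$, with $E\subset\R^n$ Borel. By Kirchheim's theorem \cite{Kir}, for a.e.\ $z\in E$ the maps $\chi$ and $f\circ\chi$ have metric differentials $s_z$ and $s_z'$. These are norms, and $s'_z\leq s_z$. Put $J(s)=\omega_n/\mathcal L^n(\{s\leq1\})$. The area formula of \cite{Kir} gives
\[
\int_AJ(s_z)\d z=\H^n(\chi(A))=\H^n(f(\chi(A)))=\int_AJ(s'_z)\d z
\]
for every Borel set $A\subset E$. So for a.e.\ $z$ the unit balls of $s_z$ and $s_z'$ are nested and have equal volume, which forces $s_z=s_z'$. Consequently, a.e.\ $z$ belongs for some $k$ to the set
\[
\bigl\{z\in E: d_X(\chi(z),\chi(w))\leq\lambda\,d_Y(f(\chi(z)),f(\chi(w)))\text{ for all }w\in E\cap B_{1/k}(z)\bigr\}.
\]
Divide this set into countably many pieces of diameter less than $1/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
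(a) We use the test function from the proof of \cite[Theorem~1.1]{LPQ}. Given $x_0\in X$, choose an open neighborhood $U$ on which $f$ is biLipschitz. Let $V=f(U)$, let $g\colon V\to U$ be the inverse map, and put $\varrho(y)=\min\{1,d_Y(y,Y\setminus V)\}$. For $x_1\in U$, define
\[
\Phi(y)=\min\{d_X(x_1,g(y)),\varrho(y)\}\quad\text{for }y\in V,
\qquad\Phi=0\quad\text{on }Y\setminus V.
\]
This function is Lipschitz on $Y$. For any $\lambda>1$, it is $\lambda$-Lipschitz on $Y\setminus V$ and on the image of each set from Lemma~\ref{lem:pieces}. By Proposition~\ref{prop:self}, it is $1$-Lipschitz. Hence
\[
\min\{d_X(x_1,x_2),\varrho(f(x_2))\}\leq d_Y(f(x_1),f(x_2))\qquad\text{for all }x_1,x_2\in U.
\]
Since $V$ is open, $\varrho(f(x_0))>0$, and so $f$ preserves distances near $x_0$. Thus $f$ is a local isometry, and it preserves lengths.

Assume that both spaces are complete. By \cite[Proposition~A.4]{LPQ}, a complete space with the lip-to-Lip property is a length space whose measure has full support. If $f$ were not injective, there would be disjoint, nonempty, bounded open sets $U_1,U_2$ with the same open image $V$. Volume preservation would give $\H^n(V)=\H^n(U_1\cup U_2)=2\H^n(V)$, although $0<\H^n(V)<\infty$. So $f$ is injective, and $f^{-1}$ is a local isometry on the open set $f(X)$.

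Let $\sigma\colon[0,\ell]\to Y$ be a unit-speed curve starting at $f(x)$. As long as $\sigma$ stays in $f(X)$, its lift $f^{-1}\circ\sigma$ is $1$-Lipschitz. The set of $T$ with $\sigma([0,T])\subset f(X)$ is therefore closed, because $X$ is complete. It is also open, so $\sigma$ lies in $f(X)$ and $d_X(x,f^{-1}(\sigma(\ell)))\leq\ell$. Since $Y$ is a length space, $f$ is onto and $f^{-1}$ is $1$-Lipschitz.

(b) There is a Lipschitz function $\varphi$ with $\|\lip(\varphi)\|_{L^\infty}\leq1<\Lip(\varphi)$. Set
\[
d'(y,z)=\max\{d_Y(y,z),|\varphi(y)-\varphi(z)|\}.
\]
This distance is biLipschitz equivalent to $d_Y$ and differs from it. For $\lambda>1$, the closed sets
\[
\{y:|\varphi(y)-\varphi(z)|\leq\lambda\,d_Y(y,z)\text{ for all }z\in B_{1/k}(y)\},\qquad k\geq1,
\]
cover $Y$ up to a null set. Subdividing them, we obtain countably many Borel sets on which $d'\leq\lambda d_Y$. Hence $\H^n_{d_Y}\leq\H^n_{d'}\leq\lambda^n\H^n_{d_Y}$, and we let $\lambda\to1$.
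\end{proof}

\section{Stability for non-collapsed RCD spaces}\label{sec:rcd}

Throughout this section, $X$, $Y$ and $f$ are as in Theorem~\ref{thm:point}. We write $\mu=\H^N_Y$ and $\delta=\delta(f)$, and we may assume that $\delta<\infty$. By inner regularity,
\begin{equation}\label{eq:deficit}
\H^N(A)\leq\mu(f(A))+\delta\qquad\text{for every Borel set }A\subset X.
\end{equation}
Geodesics are minimizing and have constant speed on $[0,1]$. We write $\ell(\gamma)$ for the length of $\gamma$, and use the letter $\gamma$ for its image as well.

\subsection{Preliminaries on RCD spaces}
An $\nc$ space is proper, geodesic and locally doubling. Let $\Reg(X)$ be its regular set, $\mathcal S_X^k$ its singular strata, and $\partial^*X=\mathcal S_X^{N-1}\setminus\mathcal S_X^{N-2}$, so that $\partial X=\overline{\partial^*X}$. Let $v(s)$ be the volume of a ball of radius $s$ in the simply connected $N$-dimensional space form of curvature $-\kappa^2$. We use the following facts. The first three hold for both $X$ and $Y$.

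\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=*]
\item\label{R1} The set $X\setminus\Reg(X)=\partial^*X\cup\mathcal S_X^{N-2}$ is null, and $\dim_{\mathrm H}\mathcal S_X^{N-2}\leq N-2$ \cite{DPG}. Moreover, $\Reg(X)\cap\partial X=\varnothing$ \cite[Remark~6.4]{BNS}.

\item\label{R2} For every $b>1$, the space is covered, up to a null set, by countably many Borel sets that are $b$-biLipschitz to subsets of $\R^N$ \cite{MN,DPG}.

\item\label{R3} Let $p$ be a regular point. For small $s$ there is a homeomorphism $\varphi_s$ from $B_s(p)$ onto an open subset of $\R^N$ containing $\overline B_{1/2}(0)$, such that $\varphi_s(p)=0$ and
\[
\sup_{q,q'\in B_s(p)}\bigl||\varphi_s(q)-\varphi_s(q')|-s^{-1}d(q,q')\bigr|\longrightarrow0\qquad\text{as }s\to0.
\]
This is the Reifenberg theorem of Cheeger and Colding \cite[Appendix~1]{CC97}, applied to RCD spaces as in \cite{KM}. In particular, $\Reg(X)$ is contained in the open set $M_X$ of points having a neighborhood homeomorphic to $\R^N$.

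\item\label{R4} The ratio $\mu(B_s(y))/v(s)$ is nonincreasing in $s$ and is at most $1$ \cite{DPG}.

\item\label{R5} For every $y_0\in Y$ and $\mu$-a.e.\ $y_1$, there is a unique geodesic $\gamma_{y_0y_1}$ from $y_0$ to $y_1$, and the measure contraction property holds along these geodesics \cite[Corollaries~1.4 and~1.5]{GRS}. For $t\in[\frac12,1]$, $R>0$ and Borel $B\subset Y$, it gives
\[
\mu\bigl(\{y_1\in B_R(y_0):\gamma_{y_0y_1}(t)\in B\}\bigr)\leq2^N\cosh^{N-1}(\kappa R/2)\,\mu(B).
\]
Indeed, when $\kappa>0$ the contraction factor along a geodesic of length $\ell\leq R$ is $t\bigl(\sinh(t\kappa\ell)/\sinh(\kappa\ell)\bigr)^{N-1}\geq2^{-N}\cosh^{1-N}(\kappa R/2)$. When $\kappa=0$ it is $t^N$.

\item\label{R6} For $\mu\otimes\mu$-a.e.\ $(y_0,y_1)$, the geodesic $\gamma_{y_0y_1}$ lies in $\Reg(Y)$ \cite[Theorem~6.5]{Deng}.
\end{enumerate}

Call an open set $U\subset X$ \emph{admissible} if $\overline U$ is a compact subset of $M_X\cap f^{-1}(M_Y)$, and write $\fr U=\overline U\setminus U$. For $y\in M_Y\setminus f(\fr U)$, the mod $2$ degree $\deg_2(f,U,y)$ is defined; see \cite[VIII.4]{Dold}. It is locally constant in $y$, vanishes for $y\notin f(U)$, and satisfies excision and homotopy invariance. No orientation is needed.

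\subsection{Preimages of geodesics}
We first compare the loss of length with the loss of volume on small pieces of $X$.

\begin{lemma}\label{lem:decomp}
For every $\eta>0$ there are countably many disjoint compact sets $A_i\subset X$ and numbers $\lambda_i>0$, indexed by $i\geq1$, such that
\begin{align}
d_X(p,q)&\leq\lambda_i\,d_Y(f(p),f(q))&&\text{for }p,q\in A_i,\label{eq:dec1}\\
\lambda_i\,\mu(f(E))&\leq(1+\eta)\H^N(E)&&\text{for Borel }E\subset A_i,\label{eq:dec2}
\end{align}
and such that $A_0\coloneqq X\setminus\bigcup_{i\geq1}A_i$ satisfies $\mu(f(A_0))=0$. In particular, $\H^N(A_0)\leq\delta$.
\end{lemma}

\begin{proof}
Choose $b>1$ with $b^{6N}\leq1+\eta$. By \ref{R2}, after discarding a set with null image, we may work in one $b$-biLipschitz chart of $X$ and one of $Y$. In these charts $f$ is a $b^2$-Lipschitz map, which Kirszbraun's theorem extends to a $b^2$-Lipschitz map $u\colon\R^N\to\R^N$.

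The set where $Du$ does not exist or is singular has null image. By \cite[3.2.2]{Fed}, its complement is a countable union of Borel sets, on each of which there is an invertible linear map $T$ with
\[
b^{-1}|T(z-z')|\leq|u(z)-u(z')|\leq b\,|T(z-z')|,\qquad\|T\|\leq b\,\|Du(z)\|\leq b^3.
\]
Then $\|T^{-1}\|\leq b^{3(N-1)}/|\det T|$. On the corresponding piece of $X$ we obtain \eqref{eq:dec1} with $\lambda=b^{3N}/|\det T|$. We also obtain $\mu(f(E))\leq b^{3N}|\det T|\,\H^N(E)$, which gives \eqref{eq:dec2}. Make the pieces disjoint and exhaust each, up to a null set, by disjoint compact sets. The last assertion follows from \eqref{eq:deficit}.
\end{proof}

A \emph{pencil with bound $W$} is a Borel probability measure $\pi$ on the nonconstant geodesics of $Y$ such that
\[
\int\H^1(\gamma\cap B)\d\pi(\gamma)\leq W\mu(B)\qquad\text{for all Borel }B\subset Y.
\]
The left side is then $\int_Bw\d\mu$ for a Borel function $w$ with $0\leq w\leq W$. The mean length of the pencil is $\ell(\pi)\coloneqq\int\ell(\gamma)\d\pi=\int w\d\mu$.

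\begin{lemma}\label{lem:pencil}
Let $y,y'\in Y$, $L=d_Y(y,y')$, $r>0$ and $c=\cosh(\kappa(L/2+r))$. Let $G_0\subset B_r(y)$ and $G_1\subset B_r(y')$ be Borel sets of measure at least $m_0>0$. Choose $y_0\in G_0$ and $y_1\in G_1$ independently, according to the normalized restrictions of $\mu$. Then the law of $\gamma_{y_0y_1}$ is a pencil with bound
\[
W=5\cdot2^Nc^{N-1}\,r/m_0.
\]
Almost all of its geodesics lie in $\Reg(Y)$ and have length at most $L+2r$.
\end{lemma}

\begin{proof}
The last sentence follows from \ref{R6} and the triangle inequality. Fix $y_0\in G_0$ and put $a=d_Y(y_0,y')$. For $y_1\in G_1$ we have $|\ell(\gamma_{y_0y_1})-a|<r$. So a point $z$ can equal $\gamma_{y_0y_1}(t)$, with $t\geq\frac12$, only if $t$ belongs to
\[
I_z\coloneqq\{t\in[\tfrac12,1]:|d_Y(y_0,z)-ta|<r\}.
\]
We have $a|I_z|\leq2r$ and $|I_z|\leq\frac12$, hence $(a+r)|I_z|\leq\frac52r$. Given a Borel set $B$, apply \ref{R5} with $R=L+2r$ to the sets $B^t=\{z\in B:t\in I_z\}$. By Fubini's theorem,
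\begin{align*}
\int_{G_1}\H^1\bigl(\gamma_{y_0y_1}([\tfrac12,1])\cap B\bigr)\d\mu(y_1)
&\leq(a+r)\,2^Nc^{N-1}\int_{1/2}^1\mu(B^t)\d t\\
&=2^Nc^{N-1}\int_B(a+r)|I_z|\d\mu(z)\\
&\leq\tfrac52\,r\,2^Nc^{N-1}\mu(B).
\end{align*}
Divide by $\mu(G_1)$ and average over $y_0$. The first halves of the geodesics are treated in the same way, with $y_1$ fixed.
\end{proof}

In the next proposition, the coefficient of $\ell(\pi)$ can be taken arbitrarily close to $1$. The large constant multiplies only the deficit.

\begin{proposition}\label{prop:preimage}
Let $\pi$ be a pencil with bound $W$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $S\subset Y$, the geodesics meeting $S$ have outer $\pi$-measure at most $4^NW\H^{N-1}(S)$.
\item For every $\eta>0$ there is a Borel function $h$ with $\H^1(f^{-1}(\gamma))\leq h(\gamma)$ for all nonconstant geodesics $\gamma$, and
\[
\int h\d\pi\leq(1+\eta)\bigl(\ell(\pi)+W\delta\bigr)+4^NW\delta.
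\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T\subset Y$ be a nonempty closed set with $\diam T\leq s$, and let $q\in T$. A geodesic of length at least $s$ that meets $T$ has a subsegment of length $s$ in $\overline B_{2s}(q)$. By \ref{R4},
\begin{equation}\label{eq:hit}
s\,\pi\bigl(\{\gamma:\ell(\gamma)\geq s,\ \gamma\cap T\neq\varnothing\}\bigr)\leq Wv(2s)=(1+o(1))\,W\omega_N2^Ns^N,
\end{equation}
where $o(1)\to0$ as $s\to0$, uniformly in $T$.

(a) Assume that $\H^{N-1}(S)<\infty$. Cover $S$ by closed sets $T_j$ with $\diam T_j\leq s_j\in(0,1/k]$ and $\sum_j\omega_{N-1}(s_j/2)^{N-1}\leq\H^{N-1}(S)+1/k$. Since $\omega_N\leq2\omega_{N-1}$, estimate \eqref{eq:hit} shows that the geodesics of length at least $1/k$ meeting $S$ have outer measure at most
\[
(1+o(1))\,4^NW\bigl(\H^{N-1}(S)+1/k\bigr).
\]
These families increase with $k$, and we let $k\to\infty$.

(b) Take $A_i$ and $\lambda_i$ from Lemma~\ref{lem:decomp}. By \eqref{eq:dec1},
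\[
\H^1\bigl(f^{-1}(\gamma)\setminus A_0\bigr)\leq h_1(\gamma)\coloneqq\sum_{i\geq1}\lambda_i\H^1(\gamma\cap f(A_i)).
\]
Apply \eqref{eq:dec2} to the sets $A_i\cap f^{-1}(\{w>t\})$, and then \eqref{eq:deficit} to $f^{-1}(\{w>t\})$. This gives
\begin{align*}
\int h_1\d\pi
&=\int_0^W\sum_{i\geq1}\lambda_i\,\mu\bigl(f(A_i)\cap\{w>t\}\bigr)\d t\\
&\leq(1+\eta)\int_0^W\H^N\bigl(f^{-1}(\{w>t\})\bigr)\d t
\leq(1+\eta)\bigl(\ell(\pi)+W\delta\bigr).
\end{align*}

It remains to treat $A_0$. For each $k$, cover it by sets $E_{kj}$ with $\diam E_{kj}\leq s_{kj}\in(0,1/k]$ and $\sum_j\omega_N(s_{kj}/2)^N\leq\delta+1/k$. Let $\Gamma_{kj}$ be the set of geodesics of length at least $s_{kj}$ that meet $\overline{f(E_{kj})}$, and put
\[
h_0(\gamma)\coloneqq\liminf_{k\to\infty}\sum_js_{kj}\mathbf 1_{\Gamma_{kj}}(\gamma).
\]
Once $1/k\leq\ell(\gamma)$, the sets $E_{kj}$ with $\gamma\in\Gamma_{kj}$ cover $f^{-1}(\gamma)\cap A_0$. Therefore $\H^1(f^{-1}(\gamma)\cap A_0)\leq h_0(\gamma)$. Fatou's lemma and \eqref{eq:hit} give $\int h_0\d\pi\leq4^NW\delta$. Take $h=h_0+h_1$.
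\end{proof}

\subsection{Local degree and lifting}
When the deficit is positive, $f$ may fold, and it need not be locally injective. Most points of its image nevertheless have a single preimage, of odd degree.

\begin{lemma}\label{lem:good}
There is a Borel set $G\subset f(X)\cap\Reg(Y)$ with $\mu(f(X)\setminus G)\leq\delta$ such that every $y\in G$ has exactly one preimage $g(y)$, and $\deg_2(f,U,y)=1$ for every admissible $U\ni g(y)$. In particular,
\begin{equation}\label{eq:good}
\mu\bigl(G\cap f(B)\bigr)\geq\H^N(B)-2\delta\qquad\text{for every ball }B\subset X.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:decomp} with $\eta=1$. For the compact set $A=A_1\cup\dots\cup A_k$ we have
\[
\int\Bigl(\sum_{i=1}^k\mathbf 1_{f(A_i)}-\mathbf 1_{f(A)}\Bigr)\d\mu\leq\H^N(A)-\mu(f(A))\leq\delta.
\]
So the points lying in at least two of the sets $f(A_i)$, $i\geq1$, have measure at most $\delta$. Remove them from $f(X)$. Remove also a Borel null set containing $Y\setminus\Reg(Y)$, $f(A_0)$, $f(X\setminus\Reg(X))$, and the images of all points of $A_i$ that are not density points of $A_i$, for $i\geq1$. Call the remaining set $G$. Each $y\in G$ is regular and has a single preimage $x$, which is regular and is a density point of some $A_i$.

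Since the measure is locally doubling, every point of $B_s(x)$ lies within distance $o(s)$ of $A_i$ as $s\to0$. Let $\varphi_s$ and $\psi_s$ be the charts from \ref{R3} at $x$ and $y$. On $\overline B_{1/2}(0)$, consider the continuous maps $u_s=\psi_s\circ f\circ\varphi_s^{-1}$. They fix $0$, and by \eqref{eq:dec1} they satisfy
\[
\lambda_i^{-1}|z-z'|-o(1)\leq|u_s(z)-u_s(z')|\leq|z-z'|+o(1)
\]
uniformly in $z,z'$. Along a sequence $s\to0$ they converge uniformly to a biLipschitz map $u$ with $u(0)=0$. By invariance of domain, $\deg_2(u,B_{1/2}(0),0)=1$.

For small $s$ in this sequence, the linear homotopy from $u_s$ to $u$ has no zero on the boundary sphere. Hence $\deg_2(f,\varphi_s^{-1}(B_{1/2}(0)),y)=1$. Since $f^{-1}(y)=\{x\}$, excision gives the same degree for every admissible neighborhood of $x$. Finally, \eqref{eq:good} follows from \eqref{eq:deficit}.
\end{proof}

We will use the elementary inequality $\diam C\leq\H^1(C)$ for connected sets $C$. It follows by considering the image of $C$ under a distance function.

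\begin{lemma}\label{lem:lift}
Let $\gamma\subset\Reg(Y)$ be a geodesic from $y_0\in G$ to $y_1$. Suppose that $F=f^{-1}(\gamma)$ satisfies $\H^1(F)<\infty$ and $F\subset\Reg(X)\cup Z$. Then the connected component $C$ of $g(y_0)$ in $F$ meets $Z$ or contains a preimage of $y_1$.
\end{lemma}

\begin{proof}
The set $C$ is closed and has finite diameter, so it is compact. Suppose that it misses $Z$. Then it lies in the open set $O=M_X\cap f^{-1}(M_Y)$.

A compact component of a locally compact Hausdorff space has a neighborhood basis of compact open sets. So for every $\tau>0$ there is a compact, relatively open set $F'\subset F$ with $C\subset F'\subset O\cap B_\tau(C)$. The set $F\setminus F'$ is closed in $X$. A sufficiently thin neighborhood $U$ of $F'$ is therefore admissible and satisfies $\overline U\cap F=F'$.

It follows that $\gamma$ misses $f(\fr U)$, so $\deg_2(f,U,\cdot)$ is constant along $\gamma$. It equals $1$ at $y_0$ by Lemma~\ref{lem:good}. Thus $y_1$ has a preimage in $F'\subset B_\tau(C)$. Letting $\tau\to0$ and using properness, we find a preimage in $C$.
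\end{proof}

\subsection{Proof of the main theorems}
The preceding estimates produce a single geodesic with a short preimage.

\begin{proposition}\label{prop:one}
Assume \eqref{eq:hyp}. Then there are points $x_0\in B_r(x)$ and $x_1\in B_r(x')$ with $f(x_0),f(x_1)\in G$, and a geodesic $\gamma\subset\Reg(Y)$ from $f(x_0)$ to $f(x_1)$, such that
\[
f^{-1}(\gamma)\subset\Reg(X)\cup Z,\qquad\H^1(f^{-1}(\gamma))<L+3r.
\]
\end{proposition}

\begin{proof}
Let $m>0$ be the left side of \eqref{eq:hyp}, and let $c=\cosh(\kappa(L/2+r))\geq1$. By \eqref{eq:good} and \eqref{eq:hyp}, the sets
\[
G_0=G\cap f(B_r(x)),\qquad G_1=G\cap f(B_r(x'))
\]
have measure at least $m_0\coloneqq(1-2\cdot20^{-N})\,m$. Let $\pi$ and $W$ be given by Lemma~\ref{lem:pencil}, and put $Q=(4^N+1)W$. Since $N\geq2$, assumption \eqref{eq:hyp} yields
\[
Q(\delta+r\beta)\leq\frac{5(8^N+2^N)}{20^N-2}\,r<r.
\]
Therefore
\begin{equation}\label{eq:Q}
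Q\beta<1,\qquad\frac{Q\delta}{1-Q\beta}<r.
\end{equation}

By \ref{R1}, the set
\[
S\coloneqq\bigl(f(\partial X\setminus Z)\setminus\partial Y\bigr)\cup f(\mathcal S_X^{N-2})
\]
has $\H^{N-1}(S)=\beta$. Proposition~\ref{prop:preimage}(a) gives a Borel family $\Gamma$ with $\pi(\Gamma)\geq1-Q\beta$, whose members run from $G_0$ to $G_1$, lie in $\Reg(Y)$, and miss $S$.

For $\gamma\in\Gamma$ we have $f^{-1}(\gamma)\subset\Reg(X)\cup Z$. Indeed, a nonregular point $p\in f^{-1}(\gamma)$ is not in $\mathcal S_X^{N-2}$, so it is in $\partial X$. As $f(p)$ belongs to neither $\partial Y$ nor $S$, we must have $p\in Z$.

The normalized restriction of $\pi$ to $\Gamma$ is a pencil with bound $W/(1-Q\beta)$ and mean length at most $L+2r$. Apply Proposition~\ref{prop:preimage}(b) to it. By \eqref{eq:Q}, the mean of $h$ is less than $L+3r$ when $\eta$ is small. So some $\gamma\in\Gamma$ has $\H^1(f^{-1}(\gamma))<L+3r$. The unique preimages of its endpoints lie in $B_r(x)$ and $B_r(x')$.
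\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Take $x_0,x_1,\gamma$ from Proposition~\ref{prop:one}. Let $C_0$ and $C_1$ be the components of $x_0$ and $x_1$ in $F=f^{-1}(\gamma)$. If $C_0=C_1$, then $d_X(x_0,x_1)\leq\H^1(F)$. Otherwise, Lemma~\ref{lem:lift}, applied from each end of $\gamma$, shows that both components meet $Z$. In that case
\[
d_X(x_0,Z)+d_X(x_1,Z)\leq\H^1(C_0)+\H^1(C_1)\leq\H^1(F).
\]
Replacing $x_0,x_1$ by $x,x'$ costs at most $2r$, and \eqref{eq:point} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $Z=\varnothing$, so that $\beta=0$. If $\varepsilon=0$, then \eqref{eq:hyp} holds for every $r>0$, and we let $r\to0$. Otherwise, put
\begin{equation}\label{eq:r}
r=20\,e^{2\kappa D}D\,\varepsilon^{1/N}.
\end{equation}
If $5r\geq D$, then \eqref{eq:sharp} is trivial. If $5r<D$, then $\cosh(\kappa(L/2+r))\leq e^{\kappa D}$. Moreover, $v(r)\geq\omega_Nr^N$ and $v(D)\leq\omega_ND^Ne^{N\kappa D}$. The Bishop--Gromov inequality in $X$ therefore gives, for every $p\in X$,
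\[
\H^N(B_r(p))\geq\frac{v(r)}{v(D)}\H^N(X)\geq\Bigl(\frac{r\,e^{-\kappa D}}{D}\Bigr)^N\H^N(X)=(20\,e^{\kappa D})^N\delta.
\]
Thus \eqref{eq:hyp} holds, and \eqref{eq:point} is the required estimate.

Now let $\varepsilon<1/2$. Then $\mu(G)\geq\H^N(X)-2\delta>0$. Suppose that some ball $G_1\subset Y$ is disjoint from the compact set $f(X)$. Apply Lemma~\ref{lem:pencil} to $G_0=G$ and $G_1$, with a sufficiently large radius. By Proposition~\ref{prop:preimage}, almost every geodesic of this pencil lies in $\Reg(Y)$, misses $f(\mathcal S_X^{N-2})$, and has a preimage of finite $\H^1$-measure. This preimage is contained in $\Reg(X)$, because $f(\partial X)\subset\partial Y$. Lemma~\ref{lem:lift} with $Z=\varnothing$ shows that the endpoint in $G_1$ belongs to $f(X)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
Here $\delta=\beta=0$. Letting $r\to0$ in Theorem~\ref{thm:point}, we get
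\[
\min\{d_X(p,q),\,d_X(p,Z)+d_X(q,Z)\}\leq d_Y(f(p),f(q))\qquad\text{for all }p,q\in X.
\]
Taking $p=x$ shows that $f^{-1}(f(x))=\{x\}$. For $p,q\in B_{\rho/2}(x)$ the minimum equals $d_X(p,q)$, so $f$ preserves distances in this ball.

Let $y\in Y$ satisfy $L\coloneqq d_Y(f(x),y)<\rho$, and let $r>0$ satisfy $L+4r<\rho$. Consider the pencil from $G\cap f(B_r(x))$ to $B_r(y)$. As in the proof of Proposition~\ref{prop:one}, it contains a geodesic $\gamma\subset\Reg(Y)$ whose preimage lies in $\Reg(X)\cup Z$ and has $\H^1$-measure less than $L+3r$. The component in Lemma~\ref{lem:lift} is contained in $B_{L+4r}(x)$, so it misses $Z$. Hence $f(B_{L+4r}(x))$ meets $B_r(y)$. Letting $r\to0$ and using properness, we obtain $y\in f(\overline B_L(x))\subset f(B_\rho(x))$. The inclusion $f(B_\rho(x))\subset B_\rho(f(x))$ is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
The triangle inequality gives $d_Y(f(x),f(x'))\leq d_f(x,x')\leq d_X(x,x')$. Take $Z=\partial X$, so that $\beta=0$. Choose $r$ as in \eqref{eq:r}, or arbitrarily small if $\varepsilon=0$. As before, we may assume that $5r<D$, and then \eqref{eq:hyp} holds. Let $x_0,x_1,\gamma$ be given by Proposition~\ref{prop:one}.

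The set $F=f^{-1}(\gamma)$ is compact and has $\H^1(F)<L+3r$. It is therefore a finite union of compact sets $F_j$ with $\sum_j\diam F_j<L+3r$. Since $f$ is onto, the closed sets $f(F_j)$ cover the connected set $\gamma$. So there are distinct indices $j_1,\dots,j_k$ such that $x_0\in F_{j_1}$, $x_1\in F_{j_k}$, and $f(F_{j_i})$ meets $f(F_{j_{i+1}})$ for each $i<k$. This gives $d_f(x_0,x_1)<L+3r$, and hence $d_f(x,x')\leq L+5r$.

If $\varepsilon=0$, we conclude that $d_f(x,x')=d_Y(f(x),f(x'))$. By Corollary~\ref{cor:zero}, a fiber with more than one point lies in $\partial X$.

Finally, let $\theta(p)=\lim_{s\to0}\H^N(B_s(p))/(\omega_Ns^N)$. A point $p\notin\mathcal S_X^{N-2}$ has $\R^N$ or a half-space as a tangent cone, so $\theta(p)\geq\frac12$ by volume convergence \cite{DPG}. If $p_1,\dots,p_k$ are distinct preimages of $y$, then for small $s$ the balls $B_s(p_i)$ are disjoint and are mapped into $B_s(y)$. Volume preservation and \ref{R4} give $\sum_i\theta(p_i)\leq1$. Thus every $y\notin f(\mathcal S_X^{N-2})$ has at most two preimages, and \ref{R1} completes the proof.
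\end{proof}

\end{document}
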